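\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tk}{\mathcal T}
\newcommand{\Gk}{\mathcal G}
\newcommand{\Bk}{\mathcal B}
\newcommand{\Dk}{\mathcal D}
\newcommand{\Gc}{\Gk_{\rm coin}}
\newcommand{\Gr}{\Gk_{\rm res}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Akiyama--Lee criterion]{A short proof of the Akiyama--Lee criterion for overlap coincidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akiyama and Lee showed that overlap coincidence of a self-affine tiling of $\R^d$ with the Meyer property is decided by comparing two spectral radii in a finite graph. We give a short, self-contained proof under the same hypotheses. It needs neither Hausdorff measures nor the spectral theory of the tiling dynamical system. The same argument shows that the tile boundaries have upper box dimension less than $d$.
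\end{abstract}

\keywords{Self-affine tilings, overlap coincidence, potential overlaps, Meyer sets, pure point spectrum}

\maketitle

\section{Introduction}

Self-affine tilings are basic models of aperiodic order, and one of the first questions about such a tiling is whether its dynamical system has pure point spectrum. Under the Meyer property, this is equivalent to a combinatorial condition called overlap coincidence \cite{Sol,LMS,Lee}. To test that condition directly, one has to decide whether two tiles share an interior point, which is difficult when their boundaries are fractal.

Akiyama and Lee \cite{AL} removed this obstacle. They translate the tiling by the vectors of a basis, list the pairs of tiles that come close to each other, and let the substitution act on these pairs. The resulting finite graph has a part $\Gc$ from which a coincidence can be reached, and a remainder $\Gr$. Their main theorem \cite[Th.\,4.1]{AL} says that overlap coincidence holds exactly when the spectral radii satisfy $\rho(\Gc)>\rho(\Gr)$. It has since been applied to many tilings, for instance in \cite{AGL}. Criteria of a similar form decide the tiling property of lattice tiles \cite{GH} and of Rauzy fractals \cite{ST,MS}.

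The proof in \cite{AL}, the only one we know, has two substantial parts. The first is the passage from a basis to all return vectors. It goes from density estimates to pure point spectrum by \cite[Th.\,6.1]{Sol}, and returns to overlaps by \cite[Th.\,4.7]{LMS}. The second shows that pairs of tiles which merely touch have growth rate below $|\det Q|$, where $Q$ is the expansion. For this, their intersections are treated as a graph-directed attractor. Its dimension is found using the pseudo norm of He and Lau \cite{HL}, a theorem of Luo and Yang on the open set condition \cite{LY}, and the method of Mauldin and Williams \cite{MW}. The conclusion then comes from uniqueness of Haar measure and the fact that tile boundaries are null sets \cite{Pra}.

In this paper both parts are replaced by elementary arguments. For the first, we show that the closure of the set where the tiling and its translate eventually agree has a dense group of periods. For the second, we observe that a sufficiently inflated tile contains a subtile far from its boundary. A pair with disjoint interiors can never use that subtile, so it loses a fixed fraction of the volume at each round.

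Both ideas have precedents. The relation of eventual coincidence and the four-point argument in Step 2 of Proposition~\ref{basis} are taken from Barge, \v Stimac and Williams \cite[proof of Th.\,3.1]{BSW} and Barge \cite[proof of Th.\,3.3]{Bar}. They work with an auxiliary periodic tiling for a substitution of Pisot family type, and finish with the maximal equicontinuous factor. We apply the argument to the self-affine tiling itself, where the contracted copies of the basis supply the dense group and overlap coincidence follows at once. Discarding an interior subtile is a familiar way to prove that tile boundaries are null; here it is applied directly to the paths of the graph. Lemmas~\ref{finite} and~\ref{growth}(a) are already in \cite{AL}, and we include their short proofs. Beyond elementary topology and linear algebra, the proof uses only Gelfand's formula for the spectral radius of a matrix.

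Section~\ref{prelim} fixes the notation. Section~\ref{sec-basis} treats the passage to a basis. In Section~\ref{sec-main} we count paths, prove the criterion (Theorem~\ref{main}), and bound the dimension of the boundaries. Section~\ref{sec-ex} works out two small examples.

\section{Preliminaries}\label{prelim}

We write $B_r$ for the closed ball of radius $r$ about $0$, $X^\circ$ for the interior of $X$, and $\Vol$ for Lebesgue measure.

\subsection{Tilings}

Fix \emph{prototiles} $T_i=(A_i,i)$, $1\le i\le m$, where $A_i\subset\R^d$ is non-empty, compact, and equal to the closure of its interior. A \emph{tile} is a translate $T=u+T_i$. It has \emph{support} $u+A_i$, \emph{colour} $i$ and \emph{position} $c(T)=u$. In expressions such as $p\in T$ or $T^\circ$, a tile stands for its support, but equality of tiles includes equality of colours. A \emph{patch} $P$ is a finite set of tiles with disjoint interiors, and $\supp P$ is their union. A \emph{tiling} is a set of tiles with disjoint interiors that covers $\R^d$. By comparing volumes, one sees that a bounded set meets only finitely many tiles of a tiling.

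We shall often use that an open set which meets a tile also meets its interior. Applied twice, this shows that for a patch $P$ contained in a tiling $\mathcal S$,
\begin{equation}\label{belong}
\text{every tile of $\mathcal S$ that meets $(\supp P)^\circ$ belongs to $P$.}
\end{equation}

A tiling $\Tk$ has \emph{finite local complexity} (FLC) if for each $r$ it contains, up to translation, finitely many patches of diameter at most $r$. It is \emph{repetitive} if the translates of each of its patches occur relatively densely in it. Its set of \emph{return vectors} is
\[
\Xi=\Xi(\Tk)=\{y\in\R^d : T+y\in\Tk \text{ for some } T\in\Tk\}.
\]
A relatively dense set $\Lambda$ is a \emph{Meyer set} if $\Lambda-\Lambda$ is uniformly discrete.

\subsection{Substitutions}

Let $Q$ be a linear map of $\R^d$ whose eigenvalues all have modulus greater than $1$, and put $\beta=|\det Q|$. Since $\|Q^{-n}\|\to0$, the images $Q^nW$ of a non-empty open set $W$ contain balls whose radii tend to infinity.

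A \emph{substitution} with expansion $Q$ is given by finite \emph{digit sets} $\Dk_{ij}\subset\R^d$ such that
\[
\Omega(T_j)=\{u+T_i : u\in\Dk_{ij},\ 1\le i\le m\}
\]
is a patch with support $QA_j$. One sets $\Omega(x+T_j)=Qx+\Omega(T_j)$ and applies $\Omega$ to patches and tilings tile by tile. Each tile of the image lies in $\Omega(T)$ for exactly one of the original tiles $T$, called its \emph{parent}. A \emph{self-affine tiling} is a repetitive tiling $\Tk$ with FLC such that $\Omega(\Tk)=\Tk$ for a substitution whose matrix $(\#\Dk_{ij})$ is primitive. From now on $\Tk$ is such a tiling. Note that $Q\Xi\subset\Xi$ and $\Omega(\Tk-y)=\Tk-Qy$.

\subsection{Overlaps}

Fix any $R$ such that
\begin{equation}\label{radius}
|a-a'|\le R\quad\text{for all } a,a'\in A_1\cup\dots\cup A_m .
\end{equation}
The choice in \cite{AL} is $R=e\|Q^{-k}\|/(1-\|Q^{-k}\|)$, where $\|Q^{-k}\|<1$ and $e$ is the diameter of the set of all digits of $\Omega^k$. It satisfies \eqref{radius}, because every point of every $A_i$ is a sum $\sum_{n\ge1}Q^{-kn}u_n$ with such digits $u_n$.

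Let $y\in\Xi$. A pair $(T,S)$ with $T\in\Tk-y$ and $S\in\Tk$ is said to have \emph{translation} $y$. It is
\begin{itemize}
\item a \emph{potential overlap} if $|c(T)-c(S)|\le R$,
\item an \emph{overlap} if $T^\circ\cap S^\circ\ne\emptyset$,
\item a \emph{coincidence} if $T=S$.
\end{itemize}
In \cite{AL} this pair is written as the triple $(c(T)+y,\,y,\,c(S))$. Two pairs are in the same \emph{class} if one is a translate of the other. Thus a class is determined by the two colours and the vector $c(T)-c(S)$.

By \eqref{radius}, every overlap is a potential overlap, and
\begin{equation}\label{near}
T\subset S+B_{2R}\quad\text{for every potential overlap }(T,S).
\end{equation}
Also, if a pair in $\Omega(T)\times\Omega(S)$ is an overlap, then so is its pair of parents $(T,S)$.

\begin{defi}
An overlap $(T,S)$ \emph{leads to a coincidence} if $\Omega^n(T)$ and $\Omega^n(S)$ have a common tile for some $n$, and hence for all larger $n$. The tiling $\Tk$ \emph{admits overlap coincidence} if a single $n$ works for all overlaps, with all translations $y\in\Xi$.
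\end{defi}

When $\Xi$ is a Meyer set, $\Tk$ admits overlap coincidence if and only if the translation action on its orbit closure has pure point spectrum \cite{LMS,Lee}. This explains the interest of the condition, but it is not used below.

\section{Testing coincidence on a basis}\label{sec-basis}

Assume that $\Xi$ is a Meyer set, and fix any basis $\Bk\subset\Xi$ of $\R^d$.

\subsection{The Meyer property}

This hypothesis enters only through the next lemma (compare \cite[Lemma\,A.8]{LMS} and \cite[Lemma\,3.2]{AL}).

\begin{lem}\label{finite}
There are finitely many classes of potential overlaps.
\end{lem}

\begin{proof}
Let $(T,S)$ be a potential overlap with translation $y$. By repetitivity, some $U\in\Tk$ of the same colour as $T$ satisfies $|c(U)-c(S)|\le r$, where $r$ depends only on $\Tk$. By FLC, the vector $c(U)-c(S)$ takes finitely many values. So does
\[
c(T)-c(U)=\bigl(c(T+y)-c(U)\bigr)-y\in(\Xi-\Xi)\cap B_{R+r}. \qedhere
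\]
\end{proof}

\subsection{Eventual coincidence}

For $p\in\R^d$, let $\pi(p)=\{T-p : p\in T\in\Tk\}$. The patch $\pi(Qp)$ consists of the tiles of $\Omega(\pi(p))$ that contain $0$, so it is determined by $\pi(p)$. It follows that
\[
p\sim q\quad\Longleftrightarrow\quad \pi(Q^np)=\pi(Q^nq)\ \text{ for some } n\ge0
\]
is an equivalence relation, and that $p\sim q$ if and only if $Qp\sim Qq$. For $x\in\R^d$, put
\[
C_x=\{p\in\R^d : p\sim p+x\}.
\]
Then $C_{Qx}=QC_x$, and \eqref{belong} gives
\begin{equation}\label{common}
(\supp P)^\circ\subset C_x\quad\text{whenever $P$ and $P+x$ are patches in $\Tk$.}
\end{equation}

Each $C_x$ is open. Indeed, suppose that $\pi(Q^np)=\pi(Q^np+Q^nx)$, and let $P$ be the set of tiles of $\Tk$ containing $Q^np$. Then $P+Q^nx\subset\Tk$, so $Q^{-n}(\supp P)^\circ$ is a neighbourhood of $p$ contained in $C_x$.

\begin{prop}\label{basis}
Suppose that every overlap with translation $Q^n\alpha$, where $\alpha\in\Bk$ and $n\ge0$, leads to a coincidence. Then $\Tk$ admits overlap coincidence.
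\end{prop}

\begin{proof}
\emph{Step 1: $C_\alpha$ is dense for $\alpha\in\Bk$.}
Let $W$ be open and non-empty. For large $n$, the set $Q^nW$ contains a tile $S\in\Tk$, and $S$ forms an overlap with some $T\in\Tk-Q^n\alpha$. By hypothesis, $\Omega^k(T)$ and $\Omega^k(S)$ share a tile $V$ for some $k$. Both $V$ and $V+Q^{n+k}\alpha$ belong to $\Tk$, so $Q^{-n-k}V^\circ\subset W\cap C_\alpha$ by \eqref{common}.

\emph{Step 2: $C_y$ is dense for every $y\in\Xi$.}
Let $w=Q^{-n}\alpha$ with $\alpha\in\Bk$ and $n\ge0$. The set $C_w=Q^{-n}C_\alpha$ is open and dense, and therefore so is $D=C_w\cap(C_w-y)$. For $p\in D$ we have $p\sim p+w$ and $p+y\sim p+y+w$, whence
\[
p\sim p+y\quad\Longleftrightarrow\quad p+w\sim p+w+y .
\]
Thus the open sets $C_y$ and $C_y-w$ agree on the dense set $D$, and so have the same closure. In other words, $w$ is a period of $\overline{C_y}$. The group of periods of $\overline{C_y}$ therefore contains the bases $Q^{-n}\Bk$, whose vectors tend to $0$, and so it is dense in $\R^d$. Since $C_y\neq\emptyset$ by \eqref{common}, we get $\overline{C_y}=\R^d$.

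\emph{Step 3.}
Let $(T,S)$ be an overlap with translation $y\in\Xi$. By Step 2, there are $p\in T^\circ\cap S^\circ$ and $n$ with $\pi(Q^np)=\pi(Q^np+Q^ny)$. A tile of $\Tk$ containing $Q^np$ is then also a tile of $\Tk-Q^ny$. By \eqref{belong}, it belongs to both $\Omega^n(S)$ and $\Omega^n(T)$. Hence every overlap leads to a coincidence, and by Lemma~\ref{finite} one $n$ serves for all of them.
\end{proof}

\section{Separating overlaps from the other potential overlaps}\label{sec-main}

We make the classes of potential overlaps into a directed graph with multiple edges. From the class of $(T,S)$, draw one edge for each potential overlap $(T',S')\in\Omega(T)\times\Omega(S)$, ending at the class of $(T',S')$. The graph $\Gk$ of \cite{AL} consists of the classes of potential overlaps with translations $Q^n\alpha$, where $\alpha\in\Bk$ and $n\ge0$.

More generally, we let $\Gk$ be any set of vertices that is closed under outgoing edges and contains the classes of all overlaps with translation in $\Bk$. Since the parents of an overlap form an overlap, $\Gk$ also contains the classes of all overlaps with translations $Q^n\alpha$.

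Let $\Gc$ be the subgraph induced on the vertices of $\Gk$ from which some path reaches a coincidence, and $\Gr$ the subgraph induced on the remaining vertices. For a finite graph $G$, let $\rho(G)$ be the spectral radius of its adjacency matrix, with $\rho(\emptyset)=0$. Gelfand's formula reads
\begin{equation}\label{gelfand}
\rho(G)=\lim_{n\to\infty}\bigl(\#\{\text{paths of length $n$ in $G$}\}\bigr)^{1/n}.
\end{equation}

\begin{thm}[Akiyama--Lee]\label{main}
For a self-affine tiling $\Tk$ of $\R^d$ whose return vectors form a Meyer set, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Tk$ admits overlap coincidence;
\item[(ii)] $\rho(\Gc)>\rho(\Gr)$;
\item[(iii)] $\rho(\Gr)<|\det Q|$.
\end{itemize}
\end{thm}

To prepare the proof, we remove some tiles from a power of $\Omega$. Call a tile $S'\in\Omega^\ell(S)$ \emph{deep} if $S'+B_{2R}\subset Q^\ell S^\circ$. Fix $\ell\ge1$ so large that $\Omega^\ell(S)$ has a deep tile for every tile $S$. This is possible because each $Q^\ell A_i^\circ$ contains a large ball, and a tile containing its centre is deep. Let $\Omega_*(S)$ be the set of tiles of $\Omega^\ell(S)$ that are not deep.

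The interiors of the tiles of $\Omega^\ell(S)$ are disjoint subsets of $Q^\ell S^\circ$, and at least one of them has been removed. As there are finitely many prototiles, some $\theta\in(0,1)$ satisfies
\[
\sum_{S'\in\Omega_*(S)}\Vol\bigl((S')^\circ\bigr)\le\theta\beta^\ell\Vol(S^\circ)\quad\text{for all tiles } S.
\]
Iterating $\Omega_*$ tile by tile and dividing by $\min_i\Vol(A_i^\circ)$, we obtain
\begin{equation}\label{loss}
\#\,\Omega_*^n(S)=O\bigl(\theta^n\beta^{\ell n}\bigr).
\end{equation}

\begin{lem}\label{growth}
Let $(T,S)$ be a potential overlap, and let $N_n$ be the number of paths of length $n$ starting at its class.
\begin{itemize}
\item[(a)] If $(T,S)$ is an overlap, then $N_n/\beta^n$ stays between two positive constants.
\item[(b)] If $(T,S)$ is not an overlap, then $N_{\ell n}=O(\theta^n\beta^{\ell n})$.
\end{itemize}
\end{lem}

\begin{proof}
The paths correspond bijectively to the chains of potential overlaps
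\[
(T,S)=(T^{(0)},S^{(0)}),\ (T^{(1)},S^{(1)}),\ \dots,\ (T^{(n)},S^{(n)})
\]
in which each pair consists of the parents of the next. A chain is determined by its last pair. Let $P_n\subset\Omega^n(S)$ be the set of tiles that occur as $S^{(n)}$. For a given $S^{(n)}$, the possible tiles $T^{(n)}$ have disjoint interiors and lie in $S^{(n)}+B_{2R}$, by \eqref{near}. So their number is at most a constant $K$, and
\begin{equation}\label{count}
\#P_n\le N_n\le K\,\#P_n .
\end{equation}

(a) Put $W=T^\circ\cap S^\circ$. If $S'\in\Omega^n(S)$ meets $Q^nW$, then $(S')^\circ\cap Q^nW$ is a non-empty open subset of $Q^nT$, so it meets the interior of some $T'\in\Omega^n(T)$. The pair $(T',S')$ and its successive pairs of parents are overlaps. They form a chain, so $S'\in P_n$. Hence
\[
Q^nW\subset\supp P_n\subset Q^nS .
\]
Comparing volumes and using \eqref{count} gives (a).

(b) Here $T\cap S^\circ=\emptyset$. If $S^{(\ell)}$ were deep, then \eqref{near} would give $T^{(\ell)}\subset Q^\ell T\cap Q^\ell S^\circ=\emptyset$. So $S^{(\ell)}\in\Omega_*(S)$. The pair $(T^{(\ell)},S^{(\ell)})$ is again not an overlap, and by induction $P_{\ell n}\subset\Omega_*^n(S)$. Now (b) follows from \eqref{loss} and \eqref{count}.
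\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The graph $\Gk$ is finite and contains an overlap, so $\rho(\Gk)=\beta$ by Lemma~\ref{growth} and \eqref{gelfand}. No edge goes from $\Gr$ to $\Gc$. Hence the adjacency matrix is block triangular, and $\max\{\rho(\Gc),\rho(\Gr)\}=\beta$. This proves that (ii) and (iii) are equivalent.

Every path that starts in $\Gr$ stays there. By Lemma~\ref{growth} and \eqref{gelfand}, we have $\rho(\Gr)=\beta$ if $\Gr$ contains an overlap, and $\rho(\Gr)\le\theta^{1/\ell}\beta<\beta$ if it does not. So (iii) says that every overlap in $\Gk$ lies in $\Gc$.

An overlap $(T,S)$ in $\Gk$ lies in $\Gc$ exactly when it leads to a coincidence, because a common tile $V$ of $\Omega^n(T)$ and $\Omega^n(S)$ yields a chain of overlaps ending at $(V,V)$. Therefore (i) implies (iii), and (iii) implies (i) by Proposition~\ref{basis}.
\end{proof}

Akiyama and Lee also show that tile boundaries have dimension less than $d$ with respect to a pseudo norm \cite[Th.\,4.5]{AL}. The same bound for the ordinary Hausdorff dimension is the right-hand inequality of \cite[Conj.\,4.4]{AL}. It follows from \eqref{loss}, which does not need the Meyer property, by a standard covering argument.

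\begin{thm}\label{boundary}
For every tile $S$ of a self-affine tiling of $\R^d$,
\[
\dim_H\partial S\le\overline{\dim}_B\,\partial S\le d-\frac{\log(1/\theta)}{\log\|Q^\ell\|}<d .
\]
\end{thm}

\begin{proof}
Let $p\in\partial S$. A tile of $\Omega^\ell(S)$ containing $Q^\ell p$ is not deep, and has $Q^\ell p$ on its boundary. By induction, $\Omega_*^n(S)$ covers $Q^{\ell n}\partial S$. Put $\varepsilon_n=\|Q^\ell\|^{-n}$. Then the sets $S'+B_1$ with $S'\in\Omega_*^n(S)$ cover $Q^{\ell n}(\partial S+B_{\varepsilon_n})$, so \eqref{loss} gives $\Vol(\partial S+B_{\varepsilon_n})=O(\theta^n)$. Hence $\partial S$ can be covered by $O(\theta^n\varepsilon_n^{-d})$ balls of radius $2\varepsilon_n$, which is the stated bound.
\end{proof}

\section{Examples}\label{sec-ex}

Take $d=1$, $Q=4$, and two prototiles $a,b$ with support $[0,1]$. In both examples $\Tk$ is the fixed point grown from the seed $a.a$, and we take $R=1$ and $\Bk=\{1\}$. A vertex is a triple $(i,z,j)$, where $i,j$ are the colours and $z=c(T)-c(S)\in\{-1,0,1\}$. Along an edge, $z$ becomes $4z+s-t$ with $0\le s,t\le3$. So a vertex with $z=\pm1$, which represents two touching intervals, has a single outgoing edge, and this edge preserves $z$.

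\begin{ex}
Let $a\mapsto abaa$, $b\mapsto abab$, the square of the period-doubling substitution. Both words begin with $a$, so every vertex with $z=0$ lies in $\Gc$. Hence $\rho(\Gr)=1<4$, and $\Tk$ admits overlap coincidence.
\end{ex}

\begin{ex}
Let $a\mapsto abba$, $b\mapsto baab$, the square of the Thue--Morse substitution. The two words differ in every position. So $(a,0,b)$ and $(b,0,a)$ lie in $\Gr$, and each has two edges to itself and two to the other. Hence $\rho(\Gr)=4$, and overlap coincidence fails.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AGL} S. Akiyama, F. G\"ahler and J.-Y. Lee, Determining pure discrete spectrum for some self-affine tilings, arXiv:1403.0362.

\bibitem{AL} S. Akiyama and J.-Y. Lee, Algorithm for determining pure pointedness of self-affine tilings, {\em Adv. Math.} {\bf 226} (2011), 2855--2883. Numbering as in arXiv:1003.2898.

\bibitem{Bar} M. Barge, Pure discrete spectrum for a class of one-dimensional substitution tiling systems, {\em Discrete Contin. Dyn. Syst.} {\bf 36} (2016), 1159--1173. Numbering as in arXiv:1403.7826.

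\bibitem{BSW} M. Barge, S. \v Stimac and R. F. Williams, Pure discrete spectrum in substitution tiling spaces, {\em Discrete Contin. Dyn. Syst.} {\bf 33} (2013), 579--597. Numbering as in arXiv:1107.3598.

\bibitem{GH} K. Gr\"ochenig and A. Haas, Self-similar lattice tilings, {\em J. Fourier Anal. Appl.} {\bf 1} (1994), 131--170.

\bibitem{HL} X.-G. He and K.-S. Lau, On a generalized dimension of self-affine fractals, {\em Math. Nachr.} {\bf 281} (2008), 1142--1158.

\bibitem{Lee} J.-Y. Lee, Substitution Delone sets with pure point spectrum are inter-model sets, {\em J. Geom. Phys.} {\bf 57} (2007), 2263--2285.

\bibitem{LMS} J.-Y. Lee, R. V. Moody and B. Solomyak, Consequences of pure point diffraction spectra for multiset substitution systems, {\em Discrete Comput. Geom.} {\bf 29} (2003), 525--560.

\bibitem{LY} J. Luo and Y.-M. Yang, On single-matrix graph-directed iterated function systems, {\em J. Math. Anal. Appl.} {\bf 372} (2010), 8--18.

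\bibitem{MW} R. D. Mauldin and S. C. Williams, Hausdorff dimension in graph directed constructions, {\em Trans. Amer. Math. Soc.} {\bf 309} (1988), 811--829.

\bibitem{MS} M. Minervino and W. Steiner, Tilings for Pisot beta numeration, arXiv:1310.1277.

\bibitem{Pra} B. Praggastis, Numeration systems and Markov partitions from self-similar tilings, {\em Trans. Amer. Math. Soc.} {\bf 351} (1999), 3315--3349.

\bibitem{ST} A. Siegel and J. Thuswaldner, Topological properties of Rauzy fractals, {\em M\'em. Soc. Math. Fr.} {\bf 118} (2009).

\bibitem{Sol} B. Solomyak, Dynamics of self-similar tilings, {\em Ergodic Theory Dynam. Systems} {\bf 17} (1997), 695--738; corrections, {\em ibid.} {\bf 19} (1999), 1685.

\end{thebibliography}

\end{document}
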